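\documentclass[11pt]{article}

\usepackage[a4paper,margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{enumitem}
\usepackage{microtype}
\usepackage[colorlinks]{hyperref}
\usepackage{dsfont}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Pp}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\En}{\mathcal{E}}
\newcommand{\Tr}{\mathcal{G}}
\newcommand{\one}{\mathds{1}}
\DeclareMathOperator{\Capa}{Cap}

\title{A Wiener Test for Collisions of Random Walks\\ under Arbitrary Time Parametrizations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We characterize the recurrent networks on which two random walks collide infinitely often however time is parametrized. Let $s(r)$ be the effective resistance from a fixed vertex to the complement of the ball of radius $r$ around it in the resistance metric. If $\int_1^\infty s(r)r^{-2}\,\mathrm dr=\infty$, the walks collide infinitely often in discrete time, for every choice of jump rates, and even when an adversary decides at each step which walk moves. If the integral converges, some choice of jump rates gives only finitely many collisions. This determines exactly the bounded-degree graphs whose collision behavior does not depend on the time parametrization, and shows that they form a class closed under rough isometries. We also verify the test for the trace of simple random walk on $\Z^3$, which answers a question of Croydon, Shiraishi and Watanabe.
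\end{abstract}

\section{Introduction}
A \emph{network} is an infinite, connected, locally finite simple graph $G=(V,E)$ with a positive conductance $c(x,y)$ on each edge. A graph is regarded as a network with unit conductances. We put $c(x)=\sum_y c(x,y)$ and $P(x,y)=c(x,y)/c(x)$. The network has the \emph{discrete infinite} (respectively \emph{finite}) \emph{collision property} if two independent $P$-chains with a common starting point almost surely satisfy $X_n=Y_n$ for infinitely (respectively finitely) many $n$.

The same trajectories can be run with other clocks. A \emph{rate function} is a bounded function $q:V\to(0,\infty)$, and the \emph{$q$-walk} is the continuous-time chain that jumps from $x$ to $y$ at rate $q(x)P(x,y)$. The choice $q\equiv1$ gives the constant-speed walk, and on a bounded-degree graph $q=\deg$ gives the variable-speed walk. Two independent $q$-walks collide when one jumps onto the other, and we define the \emph{$q$-infinite} and \emph{$q$-finite collision properties} accordingly.

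More generally, the order of the moves may be chosen by an adversary who sees the past. A \emph{scheduled pair} is a process $(X_n,Y_n)_{n\ge0}$ in $V\times V$, with a deterministic starting point and adapted to a filtration $(\F_n)$, which evolves as follows. At time $n$ one of the two coordinates is selected in an $\F_n$-measurable way. Conditionally on $\F_n$, this coordinate takes one step according to $P$, while the other stays where it is. A collision is again a time $n$ with $X_n=Y_n$. On finite graphs, this is the model of Coppersmith, Tetali and Winkler~\cite{CTW}. The jump chain of two independent $q$-walks is a scheduled pair, and remains one if the two walks are given different rate functions.

Collisions decide, through duality, whether the voter model has stationary measures other than consensus~\cite{Liggett,AstVoter}. They are not governed by recurrence alone: Krishnapur and Peres~\cite{KP} showed that the comb is recurrent and has the finite collision property. Two general methods are commonly used to prove infinitely many collisions. One is the Green-kernel criterion of Barlow, Peres and Sousi~\cite{BPS}, which covers many fractal and critical random graphs. The other is the mass-transport argument of Hutchcroft and Peres~\cite{HP} for recurrent unimodular graphs. For wedge combs, Chen and Chen~\cite{ChenChen} obtained a sufficient condition that reaches beyond the criterion of~\cite{BPS}.

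Astoquillca~\cite{Ast}, answering a question from~\cite{AM}, proved that discrete time and constant speed give the same collision property on every bounded-degree graph. That paper asks, more broadly, how much of the collision behavior is determined by the spatial motion alone. It also explains why its method stops at constant speed: for other rates, the order in which the walks move depends on their positions.

Our main result says exactly when infinitely many collisions are forced by the spatial motion. Let $G$ be recurrent, fix $o\in V$, and write $R$ for effective resistance. Define
\[
B(r):=\{z\in V: R(o,z)\le r\},\qquad s(r):=R\big(o,B(r)^c\big),
\]
and consider the Wiener-type condition
\begin{equation}\label{W}\tag{W}
\int_1^\infty\frac{s(r)}{r^2}\,\mathrm dr=\infty .
\end{equation}

\begin{theorem}\label{thm:main}
For a recurrent network $G$, the following are equivalent.
\begin{enumerate}
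\item Condition~\eqref{W} holds.
\item Every scheduled pair collides infinitely often almost surely.
\item $G$ has the $q$-infinite collision property for every rate function $q$.
\item The discrete infinite collision property holds for $G$, and for every network obtained from $G$ by attaching finitely many leaves to each vertex by edges of unit conductance.
\end{enumerate}
If~\eqref{W} fails, then the rate function in 3 and the leaves in 4 can be chosen so that the corresponding finite collision property holds.
\end{theorem}

No bound on degrees or conductances is assumed, and the theorem shows that~\eqref{W} does not depend on $o$. The equivalence of 2 and 3 means that, whenever an adaptive adversary can keep the walks apart, a fixed set of jump rates shared by both walks can do so too. The criterion of~\cite{BPS} turns out to be the condition $\limsup_{r\to\infty}s(r)/r>0$; see Proposition~\ref{prop:BPS}. Theorem~\ref{thm:main} thus weakens its hypothesis, extends its conclusion to all schedules, and supplies a converse.

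For bounded-degree graphs we obtain a complete classification.

\begin{theorem}\label{thm:classes}
Every infinite connected bounded-degree graph $G$ is of exactly one of the following types.
\begin{enumerate}[label=\textup{(\Roman*)}]
\item $G$ is transient. The number of collisions is then almost surely finite in discrete time, for every rate function, and for every scheduled pair.
\item $G$ is recurrent and satisfies~\eqref{W}. The number of collisions is then almost surely infinite in all these cases.
\item $G$ is recurrent and does not satisfy~\eqref{W}. There are then rate functions $q,q'\le1$ such that $G$ has the $q$-finite and the $q'$-infinite collision property.
\end{enumerate}
Roughly isometric bounded-degree graphs have the same type.
\end{theorem}

In the \emph{voter model with rates $q$}, each vertex $x$ holds an opinion in $\{0,1\}$ and copies the opinion of $y$ at rate $q(x)P(x,y)$.

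\begin{corollary}\label{cor:voter}
An infinite connected bounded-degree graph is of type \textup{(II)} if and only if, for every rate function $q$, all stationary measures of the voter model with rates $q$ are mixtures of the two consensus states.
\end{corollary}

Finally, we verify~\eqref{W} for a graph whose collision property was not known for the usual clocks. The \emph{trace} of a random walk is the graph formed by the vertices and edges that it visits. Croydon, Shiraishi and Watanabe~\cite{CSW} studied collisions on the trace of simple random walk on $\Z^4$. They asked whether two walks collide infinitely often on the three-dimensional trace, and noted that this was the only remaining case for traces on integer lattices.

\begin{theorem}\label{thm:trace}
The trace of simple random walk on $\Z^3$ is almost surely of type \textup{(II)}. In particular, it has the infinite collision property in discrete time, at constant speed and at variable speed.
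\end{theorem}

\subsection{Organization of the paper and proof strategies}
The Green kernel of a single walk is harmonic in each of its two variables away from the diagonal. As a result, the expected number of suitably weighted collisions inside a finite set is the same for all schedules. We add up these counts over the balls $B(2^k)$, with weights $2^{-k}$, and apply the second-moment method, which was used for a single set in~\cite{BPS}. Because the balls are taken in the resistance metric, a collision at any vertex increases the expected value of the sum by at most a constant. This proves that~\eqref{W} is sufficient.

For necessity, we place traps of rapidly increasing depth along a sequence of vertices. Each walk then spends almost all of its time in the deepest trap it has found, as in trap models with slowly varying tails~\cite{Muirhead}, and the two walks can meet only when this trap is the same for both. The main step is to choose the sequence so that this happens finitely often. We do this by extracting, from the complement of each ball, a finite set whose capacity is comparable to the sum of the capacities of its points.

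Section~\ref{s:prelim} contains the second-moment bound and the construction of the traps, and deduces Theorems~\ref{thm:main} and~\ref{thm:classes} and Corollary~\ref{cor:voter}. The choice of the sequence is postponed to Section~\ref{s:sequence}. Theorem~\ref{thm:trace} is proved in Section~\ref{s:trace}. Section~\ref{s:further} compares~\eqref{W} with earlier criteria and describes what the results do not cover.

\section{Preliminaries and Markov chain results}\label{s:prelim}
We write $\Pp_x$ for the law of the $P$-chain started at $x$, $\tau_A$ for the hitting time of $A$, and $\tau_x^+$ for the first positive time at which the chain is at $x$. We abbreviate $\rho(z):=R(o,z)$.

\subsection{Green kernels and effective resistance}
We use standard facts about electrical networks from~\cite[Chapters~2 and~9]{LP}. The energy of $f:V\to\mathbb R$ is $\En(f)=\sum_{\{x,y\}\in E}c(x,y)(f(x)-f(y))^2$. On a recurrent or finite network, for $A\neq\emptyset$ and $x\notin A$,
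\begin{equation}\label{eq:dirichlet}
\frac1{R(x,A)}=c(x)\,\Pp_x(\tau_A<\tau_x^+)=\min\{\En(f): f(x)=0,\ f|_A=1\}.
\end{equation}
The resistance between vertices is a metric, and it does not increase when edges are added.

The Green kernel of a proper subset $B\subset V$ is
\[
g_B(x,y):=\frac1{c(y)}\sum_{n\ge0}\Pp_x(X_n=y,\ n<\tau_{B^c}).
\]
It is symmetric and vanishes outside $B\times B$. Suppose that $G$ is recurrent, so that $g_B(x,x)=R(x,B^c)$ for $x\in B$. Let $o\in B$ and put $u_B(x):=\Pp_x(\tau_o<\tau_{B^c})$. The strong Markov property at $\tau_o$ and symmetry give
\[
g_B(x,y)=g_{B\setminus\{o\}}(x,y)+u_B(x)u_B(y)\,g_B(o,o).
\]
Since $g_{B\setminus\{o\}}(z,z)\le g_{V\setminus\{o\}}(z,z)=\rho(z)$, we get
\begin{equation}\label{eq:green}
g_B(x,y)\ge u_B(x)u_B(y)\,g_B(o,o)\qquad\text{and}\qquad g_B(z,z)\le\rho(z)+g_B(o,o).
\end{equation}

By recurrence, $R(o,F^c)\to\infty$ as the finite set $F$ increases to $V$. As $\rho(z)\ge R(o,F^c)$ for $z\notin F$, every ball $B(r)$ is finite. The function $s$ is finite and nondecreasing, and tends to infinity. In particular,~\eqref{W} is equivalent to
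\begin{equation}\label{eq:series}
\sum_{k\ge0}2^{-k}s(2^k)=\infty .
\end{equation}

\subsection{A second-moment bound for scheduled pairs}
For a scheduled pair, or for two independent $P$-chains, define
\[
\ell_n:=\frac{\one\{X_n=Y_n\}}{c(X_n)}\qquad\text{and}\qquad T_B:=\min\{n\ge0:(X_n,Y_n)\notin B\times B\}.
\]

\begin{lemma}\label{lem:identity}
Let $G$ be any network and let $B\subset V$ be finite.
\begin{enumerate}
\item For every scheduled pair and every $n\ge0$,
\[
\E\Big[\sum_{n\le j<T_B}\ell_j\,\Big|\,\F_n\Big]=g_B(X_n,Y_n)\qquad\text{on }\{n<T_B\}.
\]
\item For two independent $P$-chains started at $z$,
\[
\frac12\,g_B(z,z)\le\E\Big[\sum_{j<T_B}\ell_j\Big]\le g_B(z,z).
\]
\end{enumerate}
\end{lemma}

\begin{proof}
Let $h(x)=\E_x[\tau_{B^c}]$. Whichever coordinate is selected, $h(X_n)+h(Y_n)+n$ is a martingale up to time $T_B$. Hence $\E[T_B]<\infty$. For $x,y\in B$ we have
\[
\sum_{w}P(x,w)g_B(w,y)=\sum_{w}P(y,w)g_B(x,w)=g_B(x,y)-\frac{\one\{x=y\}}{c(x)}.
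\]
Therefore $g_B(X_n,Y_n)+\sum_{j<n}\ell_j$ is also a martingale up to time $T_B$. Its first term is bounded and vanishes at $T_B$, which proves the first statement.

The second statement is the first-moment computation of~\cite[Section~3]{BPS}. Let $p_j^B$ be the transition probabilities of the chain killed on leaving $B$. By reversibility, the expectation equals
\[
\sum_{j\ge0}\sum_w\frac{p_j^B(z,w)^2}{c(w)}=\frac1{c(z)}\sum_{j\ge0}p^B_{2j}(z,z).
\]
Both bounds follow, since $p^B_{2j+1}(z,z)\le p^B_{2j}(z,z)$ by the spectral theorem.
\end{proof}

\begin{proposition}\label{prop:sufficient}
Let $G$ be recurrent and satisfy~\eqref{W}. Then every scheduled pair collides infinitely often almost surely, and $G$ has the discrete infinite collision property.
\end{proposition}

\begin{proof}
We treat together a scheduled pair started at $(x,y)$ and two independent $P$-chains started at $x=y$, the latter with their natural filtration. Write $g_k=g_{B(2^k)}$ and $T_k=T_{B(2^k)}$. For $K\ge0$, set
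\[
\Sigma_K:=\sum_{k=0}^K2^{-k}s(2^k),\qquad
\xi_n:=\ell_n\sum_{k=0}^K2^{-k}\one\{n<T_k\},\qquad
Z_K:=\sum_{n\ge0}\xi_n .
\]
By recurrence, $u_{B(2^k)}\to1$ pointwise. Thus~\eqref{eq:green} gives $g_k(x,y)\ge(1-o(1))s(2^k)$ as $k\to\infty$. Since $\Sigma_K\to\infty$, Lemma~\ref{lem:identity} shows that
\begin{equation}\label{eq:first}
\Sigma_K/3\le\E[Z_K]<\infty\qquad\text{for all large }K.
\end{equation}

Next, $g_k(z,z)=0$ unless $\rho(z)\le2^k$. On the event $\{X_n=Y_n=z\}$, Lemma~\ref{lem:identity} and~\eqref{eq:green} therefore yield
\[
\E\Big[\sum_{j\ge n}\xi_j\,\Big|\,\F_n\Big]\le\sum_{k=0}^K2^{-k}g_k(z,z)
\le\sum_{k\ge0:\,2^k\ge\rho(z)}2^{-k}\rho(z)+\Sigma_K\le2+\Sigma_K .
\]
This bound does not depend on $z$. As $\xi_n$ is $\F_n$-measurable and vanishes unless $X_n=Y_n$,
\begin{equation}\label{eq:second}
\E[Z_K^2]\le2\,\E\Big[\sum_{n\ge0}\xi_n\sum_{j\ge n}\xi_j\Big]\le2(2+\Sigma_K)\,\E[Z_K].
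\end{equation}
By~\eqref{eq:first},~\eqref{eq:second} and the Paley--Zygmund inequality, for all large $K$,
\[
\Pp\big(Z_K\ge\Sigma_K/6\big)\ge\frac{\E[Z_K]}{8(2+\Sigma_K)}\ge\frac1{25}.
\]
We have $Z_K\le2\sum_n\ell_n$ for every $K$. Hence $\sum_n\ell_n=\infty$ with probability at least $1/25$, and the event $\mathcal I$ of infinitely many collisions satisfies $\Pp(\mathcal I)\ge1/25$.

For two independent copies of a recurrent chain, $\Pp(\mathcal I)\in\{0,1\}$ by~\cite[Proposition~2.1 and Remark~2.2]{BPS}. This settles the discrete case.

For a scheduled pair, let $F\in\F_n$ be an event of positive probability on which $(X_n,Y_n)$ is constant. Under $\Pp(\,\cdot\mid F)$, the process shifted by $n$ is again a scheduled pair, so $\Pp(\mathcal I\mid F)\ge1/25$. It follows that $\Pp(\mathcal I\mid\F_n)\ge1/25$ almost surely, for every $n$. L\'evy's zero--one law now gives $\Pp(\mathcal I)=1$.
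\end{proof}

\subsection{Traps and common records}
Let $z_1,z_2,\dots$ be distinct vertices of $V\setminus\{o\}$ and put $U_n:=\{z_j:j\ge n\}$. We call $n$ a \emph{record} of a path if the first vertex of $U_n$ that the path visits is $z_n$. For a walk started at $o$, this has probability
\[
h_n:=\Pp_o\big(\tau_{z_n}<\tau_{U_{n+1}}\big).
\]
This probability is unaffected by changing the jump rates or by attaching leaves.

\begin{lemma}\label{lem:traps}
Let $G$ be recurrent and let $(z_n)$ be as above.
\begin{enumerate}
\item There is a rate function $q\le1$ such that, almost surely, two independent $q$-walks started at $o$ collide infinitely often if and only if they have infinitely many common records.
\item One can attach finitely many leaves to each $z_n$ so that, almost surely, two independent discrete-time walks started at $o$ collide only finitely often if they have finitely many common records.
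\end{enumerate}
\end{lemma}

\begin{proof}
Set $q=1$ outside $U_1$. Let $\sigma_n$ be the time at which the $q$-walk hits $U_n$. It is almost surely finite, and its law does not depend on the values of $q$ on $U_n$. We can therefore choose, inductively, integers $1\le t_1\le t_2\le\cdots$ and rates $q(z_n)$ with
\[
\Pp(\sigma_n>t_n)\le2^{-n}\qquad\text{and}\qquad q(z_n)=2^{-n}/t_n .
\]
Every vertex of $U_n$ has rate at most $2^{-n}/t_n$. So the holding time that begins at $\sigma_n$ exceeds $t_n$ with probability at least $1-2^{-n}$. By the Borel--Cantelli lemma, there is almost surely an $n_0$ such that, for all $n\ge n_0$,
\begin{equation}\label{eq:stuck}
\text{each walk enters $U_n$ by time $t_n$ and stays at its entrance point up to time $t_n$.}
\end{equation}

If $n\ge n_0$ is a common record, both walks are at $z_n$ at time $t_n$. Thus infinitely many common records give infinitely many collisions.

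Conversely, let $I^X(t)$ be the largest $n$ such that $X$ has visited $z_n$ by time $t$, and define $I^Y(t)$ in the same way. Both tend to infinity by recurrence. Take $t$ so large that both are at least $n_0$, and suppose that $I^X(t)<I^Y(t)=n$. Then $X$ has not entered $U_n$ by time $t$, so $t<t_n$ by~\eqref{eq:stuck}. The walk $Y$ has entered $U_n$, necessarily at $z_n$, and by~\eqref{eq:stuck} it is still there. Hence $X_t\ne Y_t$. By symmetry, $X_t=Y_t$ forces $I^X(t)=I^Y(t)$, and this index is then a common record. If there are finitely many common records, the walks are therefore apart at all large times. This proves the first statement.

For the second, choose $t_n$ in the same inductive way, and attach $N_n\ge2^nt_n\,c(z_n)$ leaves to $z_n$ instead of lowering its rate. Call $z_n$ together with these leaves the \emph{star} of $z_n$. For $j\ge n$, a walk at $z_j$ leaves the star of $z_j$ within $t_n$ steps with probability at most $t_nc(z_j)/N_j\le2^{-n}$. So~\eqref{eq:stuck} holds with the entrance point replaced by its star. In the case $I^X(t)<I^Y(t)=n$ considered above, $Y_t$ now belongs to the star of $z_n$, which $X$ has not visited. The rest of the argument is unchanged.
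\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}
It remains to choose the positions of the traps. The following lemma is proved in Section~\ref{s:sequence}.

\begin{lemma}\label{lem:sequence}
If $G$ is recurrent and~\eqref{W} fails, then there are distinct vertices $z_1,z_2,\dots$ of $V\setminus\{o\}$ with $\sum_n h_n^2<\infty$.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Proposition~\ref{prop:sufficient} shows that 1 implies 2.

The jump chain of two independent $q$-walks, when at $(x,y)$, selects the first coordinate with probability $q(x)/(q(x)+q(y))$ and the second otherwise, and moves it according to $P$. If we include this selection in $\F_n$, the jump chain is a scheduled pair. Since $G$ has no loops, each of its visits to the diagonal after time zero is a separate collision. So 2 implies 3.

Assume 1, and let $G'$ be obtained by attaching leaves. We mark the quantities associated with $G'$ by a prime. The network $G'$ is recurrent, $\rho'=\rho$ on $V$, and $\rho'=\rho(z)+1$ on the leaves attached to $z$. Take the minimizer in~\eqref{eq:dirichlet} for $R(o,B(r)^c)$ and give each new leaf the value of its neighbor. The resulting function has the same energy and equals $1$ outside $B'(r+1)$. Hence $s'(r+1)\ge s(r)$, and $G'$ satisfies~\eqref{W}. Proposition~\ref{prop:sufficient} then gives 4.

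Finally, suppose that 1 fails, and take $(z_n)$ from Lemma~\ref{lem:sequence}. For two independent walks started at $o$, the expected number of common records is $\sum_nh_n^2<\infty$. With the rate function, or the leaves, provided by Lemma~\ref{lem:traps}, the walks almost surely collide only finitely often. The pair reaches any given state $(x,x)$ with positive probability, so by the Markov property the same holds for every common starting point. This proves the last assertion, and shows that 3 and 4 both fail.
\end{proof}

\subsection{Proofs of Theorem~\ref{thm:classes} and Corollary~\ref{cor:voter}}

\begin{proof}[Proof of Theorem~\ref{thm:classes}]
If $G$ is transient, then $g_B(x,y)$ stays bounded as $B\uparrow V$, so $\E[\sum_n\ell_n]<\infty$ by Lemma~\ref{lem:identity}. Each collision contributes at least $1/\max_x\deg(x)$ to this sum, which proves (I).

Statement (II) and the existence of $q$ in (III) were obtained in the proof of Theorem~\ref{thm:main}. To construct $q'$, choose the vertices $z_n$ inductively. Given $z_n$, recurrence provides a finite set $F_n$ such that the walk from $o$ hits $z_n$ before leaving $F_n$ with probability at least $1-2^{-n}$. Choose all later vertices outside $F_n$. Then $h_n\ge1-2^{-n}$, so almost surely all large $n$ are common records. Lemma~\ref{lem:traps} gives a rate function $q'$ with infinitely many collisions from $(o,o)$, and hence from every starting point.

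Now let $\phi:V\to V'$ be a rough isometry between bounded-degree graphs $G$ and $G'$, with rough inverse $\psi$. Recurrence is preserved, and there is $C<\infty$ such that $\psi(\phi(x))$ is within distance $C$ of $x$ and
\[
\En(f'\circ\phi)\le C\En'(f'),\qquad \En'(f\circ\psi)\le C\En(f)
\]
for all functions $f$ on $V$ and $f'$ on $V'$; see~\cite[Section~2.6]{LP}. Suppose that the graphs are recurrent, and use $\phi(o)$ as the root of $G'$. The second inequality and~\eqref{eq:dirichlet} give $R(\psi(x'),\psi(y'))\le CR'(x',y')$. As resistance is at most graph distance, it follows that
\[
\rho(z)\le C\rho'(\phi(z))+2C .
\]
Let $f'$ be the minimizer in~\eqref{eq:dirichlet} for $s'(r)$. Then $f'\circ\phi$ vanishes at $o$ and equals $1$ outside $B(Cr+2C)$, so
\[
s'(r)\le C\,s(Cr+2C).
\]
Thus~\eqref{W} for $G'$ implies~\eqref{W} for $G$. The converse follows by symmetry, because~\eqref{W} does not depend on the root.
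\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:voter}]
We use the duality with coalescing $q$-walks~\cite[Chapter~V, Section~1]{Liggett}. Under a stationary measure, and for every $t$, the probability that $x$ and $y$ disagree is at most the probability that independent $q$-walks from $x$ and $y$ have not met by time $t$. In type (II) this tends to zero, so the measure is carried by the consensus states.

In types (I) and (III), take $q$ such that the $q$-finite collision property holds. By the Markov property, there are $x\ne y$ from which the walks never meet with some probability $p>0$. Started from independent fair opinions, the voter model converges in law to a stationary measure under which $x$ and $y$ disagree with probability $p/2$.
\end{proof}

\section{Proof of Lemma~\ref{lem:sequence}}\label{s:sequence}
For $A\subset V\setminus\{o\}$, define the capacity of $A$ relative to $o$ by
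\[
\Capa(A):=c(o)\,\Pp_o(\tau_A<\tau_o^+).
\]
By~\eqref{eq:dirichlet}, $\Capa(\{z\})=1/\rho(z)$ and $\Capa(B(r)^c)=1/s(r)$. For $A\neq\emptyset$ and $z\notin A\cup\{o\}$, considering the first excursion from $o$ that meets $A\cup\{z\}$ gives
\begin{equation}\label{eq:race}
\Pp_o(\tau_z<\tau_A)=\frac{\Pp_o(\tau_z<\tau_A\wedge\tau_o^+)}{\Pp_o(\tau_{A\cup\{z\}}<\tau_o^+)}\le\frac1{\rho(z)\Capa(A)}.
\end{equation}

We need sets of traps that are large enough to be hit quickly but contain few redundant points. They are provided by the next lemma. A statement of a similar kind for subsets of $\Z^d$ is due to Asselah and Schapira~\cite{AS}.

\begin{lemma}\label{lem:extract}
Let $G$ be recurrent, $r>0$ and $0<\kappa\le1/(2s(r))$. There is a finite set $A\subset B(r)^c$ such that
\[
\Capa(A)\ge\kappa\qquad\text{and}\qquad\sum_{z\in A}\frac1{\rho(z)}\le4\kappa+\frac1r .
\]
\end{lemma}

Let us first see how this implies Lemma~\ref{lem:sequence}.

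\begin{proof}[Proof of Lemma~\ref{lem:sequence}]
Fix $j_0$ with $2^{j_0}\ge s(1)$. For $j\ge j_0$, let $k(j)$ be the largest $k\ge0$ with $s(2^k)\le2^j$, and put $r_j:=2^{k(j)}$. Then $r_j\to\infty$. If $k(j)=k$, then $2^j<s(2^{k+1})$. Since the series in~\eqref{eq:series} converges,
\begin{equation}\label{eq:summable}
\sum_{j\ge j_0}\frac{2^j}{r_j}=\sum_{k\ge0}2^{-k}\sum_{j:\,k(j)=k}2^j\le2\sum_{k\ge0}2^{-k}s(2^{k+1})<\infty .
\end{equation}
Lemma~\ref{lem:extract}, with $r=r_j$ and $\kappa=2^{-j-1}$, gives finite sets $A_j$ satisfying
\begin{equation}\label{eq:Aj}
\rho>r_j\ \text{ on }A_j,\qquad \Capa(A_j)\ge2^{-j-1},\qquad \sum_{z\in A_j}\frac1{\rho(z)}\le2^{1-j}+\frac1{r_j}.
\end{equation}

The sets $A_j$ are nonempty, and each vertex belongs to finitely many of them because $r_j\to\infty$. Define the \emph{level} of $z\in\bigcup_jA_j$ to be the largest $j$ with $z\in A_j$. Enumerate the infinite set $\bigcup_jA_j$ as $z_1,z_2,\dots$ in order of nondecreasing level.

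If $z_n$ has level $j$, then $A_{j+1}\subset U_{n+1}$. By~\eqref{eq:race} and~\eqref{eq:Aj},
\[
h_n\le\Pp_o\big(\tau_{z_n}<\tau_{A_{j+1}}\big)\le\frac{2^{j+2}}{\rho(z_n)}.
\]
Using~\eqref{eq:Aj} once more,
\[
\sum_nh_n^2\le\sum_{j\ge j_0}\frac{2^{2j+4}}{r_j}\sum_{z\in A_j}\frac1{\rho(z)}
\le\sum_{j\ge j_0}\left[32\,\frac{2^j}{r_j}+16\Big(\frac{2^j}{r_j}\Big)^2\right].
\]
The right-hand side is finite by~\eqref{eq:summable}.
\end{proof}

\subsection{Capacity estimates}
For a finite set $A\subset V\setminus\{o\}$, let $v_A(z):=\Pp_z(\tau_A<\tau_o)$. Adding a vertex $z\notin A\cup\{o\}$ to $A$ increases the capacity by
\begin{equation}\label{eq:increment}
\Capa(A\cup\{z\})-\Capa(A)=\frac{(1-v_A(z))^2}{R(z,A\cup\{o\})}\ge\frac{(1-v_A(z))^2}{\rho(z)}.
\end{equation}

\begin{proof}[Proof of~\eqref{eq:increment}]
The left-hand side is $c(o)$ times the probability that an excursion from $o$ visits $z$ and avoids $A$. By the strong Markov property at $\tau_z$, it equals
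\[
c(o)\,\Pp_o(\tau_z<\tau_A\wedge\tau_o^+)\,(1-v_A(z)).
\]
Reversing paths gives $c(o)\Pp_o(\tau_z<\tau_A\wedge\tau_o^+)=c(z)\Pp_z(\tau_o<\tau_A\wedge\tau_z^+)$. A decomposition into excursions from $z$ gives
\[
\Pp_z(\tau_o<\tau_A\wedge\tau_z^+)=(1-v_A(z))\,\Pp_z(\tau_{A\cup\{o\}}<\tau_z^+).
\]
The identity now follows from~\eqref{eq:dirichlet}, and the inequality from $R(z,A\cup\{o\})\le\rho(z)$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:extract}]
Let $\partial$ be the finite set of vertices outside $B(r)$ that have a neighbor in $B(r)$. We construct $A\subset\partial$ one vertex at a time, starting from the empty set.

Suppose that the current set has $\Capa(A)<\kappa$. By the strong Markov property at the exit time from $B(r)$,
\[
\Capa(A)\ge\Capa\big(B(r)^c\big)\min_{z\in\partial}v_A(z)\ge2\kappa\min_{z\in\partial}v_A(z).
\]
So some $z\in\partial$ has $v_A(z)<1/2$. This vertex is not in $A$, and we add it. By~\eqref{eq:increment}, the capacity increases by at least $1/(4\rho(z))$.

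As $\partial$ is finite, the procedure stops, and then $\Capa(A)\ge\kappa$. Before the last step the capacity was below $\kappa$, so the vertices added until then satisfy $\sum1/\rho(z)\le4\kappa$. The last vertex contributes at most $1/r$.
\end{proof}

\section{Proof of Theorem~\ref{thm:trace}}\label{s:trace}
Let $(S_n)_{n\ge0}$ be simple random walk on $\Z^3$ started at $o=0$, and let $\Tr$ be its trace. Write $S[i,j]=\{S_i,\dots,S_j\}$, and let $\Tr[i,j]$ be the graph on this set with edges $\{S_k,S_{k+1}\}$, $i\le k<j$. Let $R_{i,j}$ be the resistance between $S_i$ and $S_j$ in $\Tr[i,j]$, and put
\[
D[u,v]:=\max_{u\le i\le j\le v}R_{i,j}.
\]
For $i\le j\le k$, the triangle inequality and the monotonicity of resistance give
\begin{equation}\label{eq:subadd}
R_{i,k}\le R_{i,j}+R_{j,k}\qquad\text{and}\qquad D[i,k]\le D[i,j]+D[j,k].
\end{equation}

A time $j$ is a \emph{cut time} if $S[0,j]\cap S[j+1,\infty)=\emptyset$. Lawler~\cite{Lawler} proved that, almost surely, the number of cut times less than $n$ is $n^{1-\zeta+o(1)}$, where $\zeta<1$ is the intersection exponent. For each cut time $j$, the edge $\{S_j,S_{j+1}\}$ separates $o$ from $S[j+1,\infty)$. Hence $\Tr$ is almost surely recurrent, and there is $\delta>0$ with
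\begin{equation}\label{eq:cut}
\Pp\big(R_{0,n}\ge n^{2\delta}\big)\longrightarrow1 .
\end{equation}

We need no sharper resistance estimate than~\eqref{eq:cut}. Subadditivity alone produces scales at which a piece of the trace has a resistance much larger than that of its final part.

\begin{lemma}\label{lem:scales}
There are an integer $L$ and a sequence of triples $(a,m,l)$ of positive integers, with $a\to\infty$, $m\to\infty$ and $l\le L$, for which the event
\[
F:=\{R_{0,lm}\ge a/2\}\cap\bigcap_{i=1}^l\big\{D[(i-1)m,im]<a/20\big\}
\]
has probability at least $1/(4L^2)$.
\end{lemma}

\begin{proof}
Let $a(n)$ be the least positive integer with $\Pp(D[0,n]\ge a(n))\le1/2$. We first show that
\begin{equation}\label{eq:tail}
\Pp\big(D[0,n]\ge2k\,a(n)\big)\le2^{-k},\qquad k\ge1 .
\end{equation}
Set $\theta_0=0$ and $\theta_{i+1}=\min\{t>\theta_i:D[\theta_i,t]\ge a(n)\}$. The differences $\theta_{i+1}-\theta_i$ are independent, and each is at most $n$ with probability at most $1/2$. Thus $\Pp(\theta_k\le n)\le2^{-k}$. By~\eqref{eq:subadd}, $D[\theta_i,\theta_{i+1}]<a(n)+1\le2a(n)$, so $D[0,n]<2k\,a(n)$ whenever $\theta_k>n$. This proves~\eqref{eq:tail}.

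By~\eqref{eq:cut}, $a(n)/n^\delta\to\infty$. There are therefore infinitely many $n$ such that
\[
a(n')\le(n'/n)^\delta a(n)\qquad\text{for all }1\le n'\le n .
\]
Choose $L$ so large that $k:=\lfloor(L/2)^\delta/40\rfloor$ satisfies $L2^{-k}\le1/4$. Take a large $n$ as above, and let $a=a(n)$ and $m=\lceil n/L\rceil\le2n/L$. Then $2k\,a(m)\le a/20$. By~\eqref{eq:tail}, with probability at least $3/4$, all the blocks $[(i-1)m,im]$, $1\le i\le L$, have $D<a/20$. By the minimality of $a(n)$, we have $D[0,n]\ge a-1$ with probability greater than $1/2$. So both events occur with probability at least $1/4$.

In that case, pick $i\le j\le n$ with $R_{i,j}\ge a-1$. The interval $[i,j]$ cannot be covered by two blocks, so it contains at least two multiples of $m$. Let $um$ and $vm$ be the first and the last. By~\eqref{eq:subadd},
\[
R_{um,vm}\ge a-1-a/10\ge a/2 .
\]
There are at most $L^2$ possible pairs $u<v$, so one of them arises in this way with probability at least $1/(4L^2)$. The increments of $S$ are stationary, and the lemma follows with $l=v-u$.
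\end{proof}

The next lemma ensures that, with probability bounded below, the future of the walk creates no shortcut across such a piece.

\begin{lemma}\label{lem:avoid}
For every $l\ge1$ and $\eta>0$ there is $b>0$ such that, for all large $m$, the event $H:=\{S[lm,\infty)\cap S[0,(l-1)m]=\emptyset\}$ satisfies
\[
\Pp\big(\Pp(H\mid S_0,\dots,S_{lm})\ge b\big)\ge1-\eta .
\]
\end{lemma}

\begin{proof}
Let $\pi$ be the projection onto the last two coordinates, and let $W$ be the Brownian scaling limit of $S$. Planar Brownian motion almost surely does not return to its starting point, so by time reversal $\pi(W_l)\notin\pi(W[0,l-1])$ almost surely. By Donsker's theorem there is therefore $\varepsilon>0$ such that, for all large $m$, with probability at least $1-\eta$,
\[
\min_{t\le(l-1)m}|\pi(S_t-S_{lm})|>\varepsilon\sqrt m\qquad\text{and}\qquad\max_{t\le lm}|S_t-S_{lm}|<\sqrt m/\varepsilon .
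\]
Condition on a path $S_0,\dots,S_{lm}$ with these properties. Choose $M=M(\varepsilon)$ such that a walk started at distance at least $M\sqrt m$ from $S_{lm}$ never comes within distance $\sqrt m/\varepsilon$ of $S_{lm}$ with probability at least $1/2$. This is possible because the Green function of $\Z^3$ is of order $1/|x|$.

By Donsker's theorem again, with probability bounded below uniformly in large $m$, the next $m$ steps stay in the cylinder $\{x:|\pi(x-S_{lm})|<\varepsilon\sqrt m\}$ and end at distance greater than $M\sqrt m$ from $S_{lm}$. If the walk does this and afterwards never comes within distance $\sqrt m/\varepsilon$ of $S_{lm}$, then $H$ occurs.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:trace}]
Apply Lemma~\ref{lem:avoid} with $\eta=1/(8L^2)$ to each $l\le L$. Since $F$ is determined by $S_0,\dots,S_{lm}$, there is $b'>0$ such that $\Pp(F\cap H)\ge b'$ for all but finitely many of the triples in Lemma~\ref{lem:scales}. We claim that on $F\cap H$ the graph $\Tr$ satisfies
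\begin{equation}\label{eq:trace}
s(La)\ge a/8 .
\end{equation}

Put $N=lm$. By~\eqref{eq:dirichlet}, there is a function $f$ on $\Tr[0,N]$ with $f(o)=0$, $f(S_N)=1$ and energy $1/R_{0,N}\le2/a$. Every $x\in S[N-m,N]$ is at resistance less than $a/20$ from $S_N$ in $\Tr[0,N]$. Hence~\eqref{eq:dirichlet} also gives
\[
(1-f(x))^2\le\frac a{20}\cdot\frac2a=\frac1{10}.
\]
Thus $\varphi:=\min(2f,1)$ equals $1$ on $S[N-m,N]$ and has energy at most $8/a$. Extend $\varphi$ by the value $1$ to the remaining vertices of $\Tr$.

On $H$, every vertex of $S[N,\infty)$ lies in $S[N-m,N]$ or outside $S[0,N]$, so $\varphi=1$ there. The edges of $\Tr$ that are not in $\Tr[0,N]$ therefore contribute nothing to the energy. Moreover, every vertex of $S[0,N]$ has $\rho\le D[0,N]\le La$, so $\varphi=1$ outside $B(La)$. This proves~\eqref{eq:trace}.

With probability at least $b'$, inequality~\eqref{eq:trace} holds for arbitrarily large $a$, and then $\limsup_{r\to\infty}s(r)/r>0$. Since $\int_r^\infty s(t)t^{-2}\,\mathrm dt\ge s(r)/r$, condition~\eqref{W} holds with positive probability.

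Finally, a permutation of finitely many increments of $S$ changes only finitely many vertices and edges of $\Tr$, and so produces a roughly isometric graph. By Theorem~\ref{thm:classes}, the event that $\Tr$ is of type (II) is invariant under such permutations. By the Hewitt--Savage zero--one law, it has probability one.
\end{proof}

\section{Further examples and comparisons}\label{s:further}
We first express the hypothesis of the Green-kernel criterion~\cite[Theorem~3.1]{BPS} in terms of $s$.

\begin{proposition}\label{prop:BPS}
Let $G$ be recurrent. Then $\limsup_{r\to\infty}s(r)/r>0$ if and only if there are $C<\infty$ and proper subsets $B_n\uparrow V$ such that $g_{B_n}(z,z)\le Cg_{B_n}(o,o)$ for all $n$ and all $z\in B_n$.
\end{proposition}

\begin{proof}
If $s(r_n)\ge\varepsilon r_n$ with $r_n\uparrow\infty$, then by~\eqref{eq:green} the sets $B(r_n)$ have the stated property with $C=1+1/\varepsilon$.

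Conversely, let $B=B_n$ and $r=2Cg_B(o,o)$, which tends to infinity with $n$. For $z\in B\setminus\{o\}$,
\[
\frac1{\rho(z)}\ge c(z)\,\Pp_z(\tau_o<\tau_{B^c}\wedge\tau_z^+)=\frac{u_B(z)}{R(z,B^c\cup\{o\})}\ge\frac{u_B(z)}{g_B(z,z)}.
\]
Hence $u_B<1/2$ outside $B(r)$. The function $\min(2-2u_B,1)$ vanishes at $o$, equals $1$ outside $B(r)$, and has energy at most $4\En(u_B)=4/g_B(o,o)$. So $s(r)\ge r/(8C)$.
\end{proof}

Every graph covered by that criterion therefore has infinitely many collisions under every schedule. This includes $\Z^2$ and, by~\cite[Section~3]{BPS}, critical Galton--Watson trees with finite variance conditioned to survive, the high-dimensional incipient infinite cluster and the uniform spanning tree of $\Z^2$. The next examples show that~\eqref{W} is strictly weaker than that criterion, and strictly stronger than the discrete infinite collision property.

\paragraph{Wedge combs.} Attach to each $n\in\Z$ a path of length $f(|n|)$, where $f$ is nondecreasing. Let $n(r)$ be the number of integers $n\ge0$ with $n+f(n)\le r$. A path from the origin to $B(r)^c$ must reach $\pm n(r)$, so $s(r)\ge n(r)/2$. Sending a unit flow to $n(r)$ and dividing it equally among the next $\lceil\sqrt r\rceil$ teeth gives $s(r)\le n(r)+O(\sqrt r)$. The comb is thus of type (II) exactly when
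\[
\sum_{n\ge1}\frac1{n+f(n)}=\infty .
\]
Profiles of order $n\log n$, treated in discrete time in~\cite{ChenChen}, satisfy this condition although $s(r)/r\to0$.

\paragraph{Spherically symmetric trees.} If a recurrent spherically symmetric tree has $N_n$ vertices at level $n$, then $s(r)=\sum_{1\le n\le r+1}1/N_n$. Hence~\eqref{W} is equivalent to $\sum_n1/(nN_n)=\infty$. Barlow, Peres and Sousi~\cite{BPS} considered binary trees whose $j$th generation consists of $2^j$ segments of length about $2^{2^{\beta j}}$. They proved that the discrete infinite collision property holds exactly when $\beta\ge1/2$, and that the pair chain is recurrent exactly when $\beta\ge2$. Generation $j$ contributes an amount of order $2^{(\beta-1)j}$ to our series. These trees therefore have a third threshold: their collision property is independent of the time parametrization exactly when $\beta\ge1$.

\paragraph{Scope of the results.} On graphs of types (I) and (II), Theorem~\ref{thm:classes} shows that the constant-speed and variable-speed walks have the same collision property. This goes beyond the case of a recurrent pair chain discussed in~\cite[Section~4]{Ast}; the trees above with $1\le\beta<2$ are examples. On graphs of type (III), the rate functions that we construct are not bounded away from zero, and we make no claim about how any two prescribed clocks compare. We also do not classify transient networks with unbounded $c(x)$, for which finiteness of the weighted sum $\sum_n\ell_n$ does not bound the number of collisions.

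\end{document}
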